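# Uniqueness of the Cheeger set in spheres and hyperbolic spaces via subsolutions of the Jacobi equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega$ be a convex domain of the sphere $\mathbb S^n$, or a bounded horoconvex domain of the hyperbolic space $\mathbb H^n$. We prove that $\Omega$ has exactly one Cheeger set, and that this set is convex, respectively horoconvex. The dimension is arbitrary and $\partial\Omega$ may be non-smooth. The Euclidean theorem of Alter and Caselles thus extends to all simply connected space forms. The same conclusions hold for the isoperimetric subsets of $\Omega$ of every larger volume. In $\mathbb H^n$ we also obtain a power concavity property of the variational mean curvature. Examples show that the curvature threshold given by horoconvexity cannot be lowered.

## 1. Introduction

Let $M$ be $\mathbb S^n$ or $\mathbb H^n$, $n\ge2$, and let $\Omega\subset M$ be open and bounded. Writing $P$ for the perimeter in $M$ and $|\cdot|$ for the volume, consider
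$$\min_{E\subset\Omega}\big(P(E)-\lambda|E|\big),\tag{1.1}$$
together with the *Cheeger constant*
$$h(\Omega):=\inf\{P(E)/|E| : E\subset\Omega,\ |E|>0\}.$$
Problem (1.1) has solutions of positive volume exactly when $\lambda\ge h(\Omega)$. We call them *$\lambda$-minimizers*. The $h(\Omega)$-minimizers are the *Cheeger sets* of $\Omega$.

A convex body of $\mathbb R^n$ has only one Cheeger set, and it is convex. For the plane see [StZi97, KaLa06]. In higher dimension this is due to Caselles, Chambolle and Novaga [CCN07] for smooth uniformly convex bodies, and to Alter and Caselles [AlCa09] in general. The case $\lambda>h(\Omega)$ goes back to [ACC05], and Gaussian analogues are in [CGN13].

These results rely on the linear structure of the ambient space. On the sphere, concavity principles are known for several elliptic equations [LaSc21, LiWa26]. However, obtaining one convex Cheeger set as a limit of solutions would not exclude other Cheeger sets inside it. In $\mathbb H^n$, convexity of the domain does not even force the first eigenfunction to have convex level sets [Shi89]. To our knowledge, the uniqueness question has remained open in both spaces for $n\ge3$, and we answer it here.

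By a *half-space* we mean a closed hemisphere if $M=\mathbb S^n$, and a closed horoball if $M=\mathbb H^n$. A non-empty bounded open set is *admissible* if it is the interior of the intersection of a non-empty family of half-spaces. The admissible sets are thus the convex domains of $\mathbb S^n$, lunes and hemispheres included, and the bounded horoconvex domains of $\mathbb H^n$.

**Theorem 1.1.** *Let $\Omega\subset M$ be admissible. For every $\lambda\ge h(\Omega)$ there is, up to null sets, exactly one $\lambda$-minimizer $\Omega_\lambda$, and it is admissible. In particular, the Cheeger set of $\Omega$ is unique.*

**Corollary 1.2** (Isoperimetric subsets). *Let $\Omega$ be admissible and $|\Omega_{h(\Omega)}|\le v<|\Omega|$. Exactly one subset of $\Omega$ of volume $v$ has least perimeter, and it is admissible.*

For smooth domains of $\mathbb H^n$, horoconvexity means that the principal curvatures are at least $1$. No smaller bound suffices.

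**Proposition 1.3** (Sharpness). *For every $n\ge2$ and $k\in(0,1)$ there is a bounded convex $C^{1,1}$ domain of $\mathbb H^n$, with principal curvatures at least $k$ almost everywhere, which has two disjoint Cheeger sets.*

The *variational mean curvature* of an admissible set is
$$H_\Omega(x):=-\inf\{\lambda\ge h(\Omega):x\in\Omega_\lambda\},\qquad x\in\Omega.$$
In $\mathbb R^n$, the function $H_\Omega$ is concave [AlCa09]. Gallo, Petitta and Squassina [GPS26] showed that $(-H_\Omega)^{-1}$ is concave, and expressed this as an inclusion for Minkowski combinations of the sets $\Omega_\lambda$. A hyperbolic inclusion of the same type gives the following.

**Theorem 1.4.** *If $\Omega\subset\mathbb H^n$ is admissible, then $\big(-H_\Omega-(n-1)\big)^{-1/2}$ is geodesically concave in $\Omega$. In particular, $H_\Omega$ is concave and locally Lipschitz.*

**Remark 1.5** (On the method). The overall scheme is that of De Philippis and Goldman [DPG22], which is related to Andrews' two-point maximum principle [And12]. In $\mathbb R^n$ they show that $\max_{y\in \overline E}\langle y-x,\nu(x)\rangle$ is a subsolution of the Jacobi equation on $\partial E$, so that stability forces it to vanish. The scheme was recently extended to Euclidean uniqueness questions in [LD26].

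On the sphere, the obvious substitute $\sin s=\max_y\langle y,\nu(x)\rangle$ is not a subsolution in general, even when $x$ and $y$ run over two circles of equal radius. The new ingredient is that
$$e^{s/\lambda}\sin s$$
is one, provided $y$ runs over a convex hull. This function then has to be continued past $s=\pi/2$, which we do by a rolling ball argument.

*Plan of the paper.* Section 2 contains notation and regularity facts. Section 3 reduces the problem to finding suitable functions of the Gauss map. These are constructed in Section 4 for $\mathbb H^n$ and in Section 5 for $\mathbb S^n$. The main results are proved in Section 6, and Section 7 lists what remains open. Proposition 1.3 is proved in Appendix A.

## 2. Preliminaries

*Notations.* We set $m:=n-1$ and realize $M$ in $\{x\in\mathbb R^{n+1}:\langle x,x\rangle=\kappa\}$. For the sphere, $\kappa=1$ and the product is Euclidean. For $\mathbb H^n$, $\kappa=-1$, the product is Lorentzian, and $x_0>0$. Symmetric operators are identified with quadratic forms. "Twice differentiable" means having a second order Taylor expansion.

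For admissible $\Omega$ we have $h(\Omega)>0$. In $\mathbb H^n$ we even have $h(\Omega)>m$, because the distance $\rho$ from a point satisfies $\Delta\rho=m\coth\rho$.

### 2.1. The Jacobi operator and the Gauss map

Consider a hypersurface of $M$ with unit normal $\nu$, shape operator $A=d\nu$ and constant mean curvature $H=\operatorname{tr}A=\lambda$. The Gauss and Codazzi formulas give
$$\Delta x=-\lambda\nu-\kappa m x,\qquad \Delta\nu=-|A|^2\nu-\kappa\lambda x.\tag{2.1}$$
The *Jacobi operator* is $L:=\Delta+J$, where $J:=|A|^2+\kappa m$. The *Gauss map* $\mathcal G$ and its target $\mathcal N$ are
$$\mathcal G:=\nu\in\mathcal N:=\mathbb S^n\quad(\kappa=1),\qquad \mathcal G:=x-\nu\in\mathcal N:=\{\langle\xi,\xi\rangle=0,\ \xi_0>0\}\quad(\kappa=-1).$$
The half-space with outer normal $\nu$ at its boundary point $x$ is
$$U_x=\{y:\langle y,\mathcal G\rangle\le0\}\quad(\kappa=1),\qquad U_x=\{y:-\langle y,\mathcal G\rangle\le1\}\quad(\kappa=-1).\tag{2.2}$$

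### 2.2. Regularity of minimizers

Until the end of Section 6, $\Omega$ is admissible.

**Lemma 2.1.** *A $\lambda$-minimizer has an open representative $E$ with the following properties.*

1. *For $x\in\overline E$ and $\rho\le1$ we have $|E\cap B_\rho(x)|\ge c_0\rho^n$ and $\mathcal H^m(\partial E\cap B_\rho(x))\le\rho^m/c_0$. Here $c_0>0$ depends only on $n$ and on an upper bound for $\lambda$.*
2. *Outside a compact singular set of dimension at most $n-8$, $\partial E$ is a hypersurface $\operatorname{reg}E$ of class $W^{2,q}_{\rm loc}$ for all $q<\infty$. Moreover, $\operatorname{reg}E$ is dense in $\partial E$.*
3. *If $E$ lies in a half-space $U$, then every $x\in\partial E\cap\partial U$ is regular and $U=U_x$. This applies to each point of $\partial E\cap\partial\Omega$, with some $U\supset\Omega$.*
4. *With respect to the outer normal, $H\le\lambda$ a.e. on $\operatorname{reg}E$. The free boundary $\Sigma:=\Omega\cap\operatorname{reg}E$ is smooth, has $H=\lambda$, and satisfies*
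$$\int_\Sigma J\eta^2\le\int_\Sigma|\nabla\eta|^2\qquad\text{for all }\eta\in \mathrm{Lip}_c(\Sigma).\tag{2.3}$$

*Proof.* For each half-space $U$ there is a smooth field $X$ with $|X|\le1$ and $\operatorname{div}X\ge-n$ which equals the outer normal on $\partial U$. One takes the gradient of a linear function or of a Busemann function. For a bounded set $G$ of finite perimeter, the divergence theorem on $G\setminus U$ gives
$$P(G\cap U)\le P(G)+n|G\setminus U|.$$
Since $\overline\Omega$ is a countable intersection of half-spaces, iteration and lower semicontinuity give the same inequality with $\Omega$ in place of $U$. Comparing $E$ with $G\cap\Omega$, we get
$$P(E)\le P(G)+(n+\lambda)|E\triangle G|.$$

So $E$ is an almost minimizer of the perimeter in $M$, with no obstacle. Items 1 and 2 are then standard; see [Mag12, Part III], and [Sim83, Mor03] for the Riemannian setting. The $W^{2,q}$ regularity holds because the regular part is $C^{1,\alpha}$ and has bounded weak mean curvature.

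In item 3, a blow-up at $x$ is a minimizing cone inside a Euclidean half-space. It is therefore that half-space, and $x$ is regular. Item 4 follows from inward variations on $\operatorname{reg}E$, and from first and second variations on $\Sigma$. ∎

We shall use the inequality $H\le\lambda$ in a mean value form, valid at every regular point. Let $F$ be a $\lambda$-minimizer and let $y\in\operatorname{reg}F$ have outer normal $N$. Near $y$, parametrize $\partial F$ by
$$Y(\zeta)=\zeta+f(\zeta)N+\big(1-\kappa|\zeta|^2-\kappa f(\zeta)^2\big)^{1/2}y,\qquad\zeta\in\{y,N\}^\perp,\tag{2.4}$$
where $f(0)=0$ and $\nabla f(0)=0$.

**Lemma 2.2.** *As $\rho\to0$, the mean of $f$ over $\{|\zeta|=\rho\}$ is at least $-\frac{\lambda}{2m}\rho^2+o(\rho^2)$.*

*Proof.* In these coordinates,
$$|H+\Delta f|\le \mathrm{const}\cdot(|\zeta|+|\nabla f|)(1+|D^2f|).$$
Since $f\in C^{1,1/2}\cap W^{2,q}$ with $q>2m$, the mean of the right-hand side over $\{|\zeta|<t\}$ tends to $0$ with $t$. Hence the mean of $\Delta f$ over this ball is at least $-\lambda+o(1)$. Multiply by $t/m$ and integrate over $(0,\rho)$. ∎

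## 3. A maximum principle for functions of the Gauss map

**Definition 3.1.** Let $\Phi:\mathcal N\to\mathbb R$ be the restriction of a convex function on $\mathbb R^{n+1}$. We call $\Phi$ a *$\lambda$-barrier* if there are a null set $\mathcal Z\subset\mathcal N$ and a continuous $\omega:\mathcal N\to[0,\infty)$ such that:

- $\omega>0$ on $\{\Phi>0\}$;
- $\Phi$ is twice differentiable outside $\mathcal Z$;
- on every smooth hypersurface with $H=\lambda$, one has $L(\Phi\circ\mathcal G)\ge\omega\circ\mathcal G$ at each point where $\mathcal G\notin\mathcal Z$.

The restriction of a convex function to $\mathcal N$ is locally semiconvex. It is therefore twice differentiable almost everywhere, by Alexandrov's theorem.

**Proposition 3.2.** *Let $E$ be a $\lambda$-minimizer and $\Phi$ a $\lambda$-barrier. If $\varphi:=\Phi\circ\mathcal G\le0$ on $\partial E\cap\partial\Omega$, then $\varphi\le0$ on $\operatorname{reg}E$.*

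*Proof. Step 1: $L\varphi\ge\omega\circ\mathcal G$ on $\Sigma$ in the sense of distributions.* The isometry group of $M$ acts transitively on $\mathcal N$. By Fubini's theorem, for almost every isometry $g$ we have $g\mathcal G\notin\mathcal Z$ a.e. on $\Sigma$. Applying Definition 3.1 to $g\Sigma$ gives
$$L(\Phi\circ g\mathcal G)\ge\omega\circ g\mathcal G\quad\text{a.e. on }\Sigma.$$
The function $\Phi\circ g\mathcal G$ is locally semiconvex, so the singular part of its Laplacian is non-negative. The inequality thus holds in distributions. Now let $g$ tend to the identity.

*Step 2: $0<J\in L^1(\Sigma)$.* Positivity is clear if $\kappa=1$. If $\kappa=-1$, then $J=|A-I|^2+2(\lambda-m)>0$. Away from the singular set, integrability follows from the $W^{2,2}$ regularity, which holds up to $\partial\Omega$.

The singular set is compact in $\Omega$, and is empty or $\mathcal H^{m-2}$-null. By the area bound in Lemma 2.1, there are Lipschitz functions $0\le\eta_j\le1$ vanishing near it, with $\eta_j\to1$ on $\Sigma$ and $\int_\Sigma|\nabla\eta_j|^2\to0$. Test (2.3) with $\eta_j$ times a fixed cut-off supported in $\Omega$ and equal to $1$ near the singular set. Fatou's lemma gives the claim.

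*Step 3: conclusion.* For $\delta>0$ put $\psi:=(\varphi-\delta)_+$. This function is bounded, locally Lipschitz on $\Sigma$, and zero near $\partial\Omega$. By (2.3) and Step 1,
$$\int J\eta_j^2\psi^2\le\int\nabla\varphi\cdot\nabla(\eta_j^2\psi)+\int\psi^2|\nabla\eta_j|^2\le\int(J\varphi-\omega\circ\mathcal G)\eta_j^2\psi+\int\psi^2|\nabla\eta_j|^2.$$
Letting $j\to\infty$ yields $\int(\omega\circ\mathcal G)\psi\le\delta\int J\psi$. Letting $\delta\to0$ gives $\int(\omega\circ\mathcal G)\varphi_+=0$. Hence $\varphi\le0$. ∎

## 4. A barrier in the hyperbolic space

In this section $\kappa=-1$. For a non-empty bounded $F\subset\mathbb H^n$ put
$$u_F(\xi):=\max_{y\in\overline F}\big(-\langle y,\xi\rangle\big)>0,\qquad\xi\in\mathcal N.$$
This is the exponential of the horospherical support function [ACW21]. Averages of such functions correspond to the hyperbolic sums of Li and Xu [LiXu22].

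**Proposition 4.1.** *For $i=1,2$ let $F_i$ be a $\lambda_i$-minimizer, and put $\mu_i:=\lambda_i-m$. Define $\lambda=m+\mu$ by*
$$\mu^{-1/2}=\tfrac12\big(\mu_1^{-1/2}+\mu_2^{-1/2}\big).\tag{4.1}$$
*Then $\Phi:=\frac12(u_{F_1}+u_{F_2})-1$ is a $\lambda$-barrier.*

*Proof.* Take a point $x$ of a hypersurface with $H=\lambda$, such that both $u_{F_i}$ are twice differentiable at $\xi=x-\nu$. Put $\hat A:=A-I$. Then $\operatorname{tr}\hat A=\mu$ and, by (2.1),
$$d\mathcal G=-\hat A,\qquad\Delta\mathcal G=-\mu\,\mathcal G+|\hat A|^2\nu,\qquad J=|\hat A|^2+2\mu.\tag{4.2}$$

Fix $i$, write $u_i:=u_{F_i}(\xi)$, and let $y$ attain this maximum. By Lemma 2.1, $y$ is a regular point of $\partial F_i$, and its outer normal $N$ satisfies $\xi=u_i(y-N)$.

The function $g:=u_{F_i}+\langle y,\cdot\rangle$ is non-negative on $\mathcal N$ and vanishes on the ray through $\xi$. Its Hessian $R$ at $\xi$ is therefore a non-negative form on $T_\xi\mathcal N=\xi^\perp$, with $\xi$ in its kernel. Projection along $\xi$ is an isometry from $\{x,\nu\}^\perp$ onto $V:=\{y,N\}^\perp$, and it preserves $R$. We use it to regard $\hat A$ as an operator on $V$.

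For small $\zeta\in V$ choose $\xi'=\xi-\hat A\zeta+O(|\zeta|^2)$ in $\mathcal N$. For fixed $t>0$, (2.4) gives
$$g(\xi')\ge-\langle Y(t\zeta)-y,\xi'\rangle=u_i\Big(f(t\zeta)+\tfrac{t^2}2|\zeta|^2\Big)+t\langle\zeta,\hat A\zeta\rangle+o(|\zeta|^2).$$
Averaging over $|\zeta|=\rho$, using Lemma 2.2 and letting $\rho\to0$, we obtain
$$\operatorname{tr}(\hat AR\hat A)\ge2t\mu-t^2u_i\mu_i.$$
For $t=\mu/(u_i\mu_i)$ the right-hand side equals $\mu^2/(u_i\mu_i)$.

Next, $-\langle y,\nu\rangle=-\langle y,x\rangle-u_i\ge1-u_i$. So (4.2) gives, at $x$,
$$L(u_{F_i}\circ\mathcal G-1)\ge\frac{\mu^2}{u_i\mu_i}-\mu u_i+|\hat A|^2(1-u_i)+J(u_i-1)=\frac{\mu^2}{u_i\mu_i}+\mu(u_i-2).$$
Put $u:=\frac12(u_1+u_2)$. By Cauchy–Schwarz and (4.1), $\frac12\sum_i(u_i\mu_i)^{-1}\ge(u\mu)^{-1}$. Therefore
$$L(\Phi\circ\mathcal G)\ge\mu\,\frac{(u-1)^2}{u},$$
and we may take $\omega=\mu\Phi^2/(1+\Phi)$. ∎

## 5. A barrier in the sphere

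In this section $\kappa=1$, $F$ is a $\lambda$-minimizer, and $r\in(0,\pi/2)$ is defined by $\cot r=\lambda$.

### 5.1. Curvature of the convex hull

Let $\mathcal K$ be the closed convex cone generated by $F$, and let
$$\mathcal K^\circ:=\{p:\langle p,y\rangle\le0\text{ for all }y\in F\}$$
be its polar. Denote by $K$ and $K^\circ$ their intersections with $\mathbb S^n$. The set $K^\circ$ is non-empty because $F$ lies in a hemisphere. It contains no antipodal points because $F$ is open.

Call $(p,y)\in K^\circ\times K$ a *normal pair* if $\langle p,y\rangle=0$. By Moreau's decomposition, the open set $\mathcal R:=\mathbb S^n\setminus(K\cup K^\circ)$ consists of the points
$$\nu=Cp+Sy,\qquad C=\cos s,\quad S=\sin s,\quad 0<s<\pi/2,\tag{5.1}$$
with $(p,y)$ a normal pair, and this representation is unique.

The functions
$$\sigma(w):=\operatorname{dist}(w,\mathcal K^\circ),\qquad\sigma^\circ(w):=\operatorname{dist}(w,\mathcal K)$$
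are convex and $1$-homogeneous on $\mathbb R^{n+1}$, and $\sigma^2+(\sigma^\circ)^2=|w|^2$. They are $C^{1,1}_{\rm loc}$ on the cone over $\mathcal R$. At the point (5.1) their values are $S$ and $C$, and their gradients are $y$ and $p$.

Suppose that they are twice differentiable there. Being homogeneous with unit gradients, they have Hessians which vanish on $\operatorname{span}(p,y)$. On $V:=\{p,y\}^\perp$,
$$S\,D^2\sigma+C\,D^2\sigma^\circ=I.\tag{5.2}$$

The next lemma says that $K$ inherits the bound $H\le\lambda$. It is a spherical form of the convex envelope principle of [ALL97].

**Lemma 5.1.** *If $\sigma$ is twice differentiable at $\nu\in\mathcal R$, then $R:=D^2\sigma(\nu)|_V$ equals $(S+Ca)^{-1}$ for a symmetric operator $a\ge0$ with $\operatorname{tr}a\le\lambda$.*

*Proof.* Suppose first that a convex combination of points of $\overline F$ vanishes. Every element of $K^\circ$ is then orthogonal to these points, and by Lemma 2.1 it is the outer normal there. So $K^\circ=\{p\}$, and the claim holds with $a=0$.

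Otherwise the convex cone generated by $\overline F$ is closed. Then $y=\sum\alpha_jy_j$ with $\alpha_j>0$ and $y_j\in\overline F$, and $\alpha:=\sum\alpha_j\ge1$. Each $y_j$ is orthogonal to $p$, so it is a regular point of $\partial F$ with outer normal $p$.

By (5.2), $0\le R\le1/S$. For $0<\varepsilon<1/S$, let $R_\varepsilon$ be obtained from $R$ by raising to $\varepsilon$ all smaller eigenvalues. Put $a:=(R_\varepsilon^{-1}-S)/C\ge0$. It suffices to prove $\operatorname{tr}a\le\lambda$, since this forces $R_\varepsilon=R$ for small $\varepsilon$.

Let $\Pi$ be the orthogonal projection onto $V$. For $y+\delta\in\mathcal K$ we have
$$\langle y+\delta,\nu+\zeta\rangle\le|y+\delta|\,\sigma(\nu+\zeta).$$
Choose $\zeta=R_\varepsilon^{-1}\Pi\delta$ and expand to second order. This gives
$$\langle\delta,p\rangle+\tfrac12a(\Pi\delta,\Pi\delta)\le\frac S{2C}\langle\delta,p\rangle^2+o(|\delta|^2).\tag{5.3}$$

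Taking $\delta=ty_j$ with $t\downarrow0$ shows that $a\Pi y_j=0$. Thus the range of $a$ lies in every $V_j:=\{p,y_j\}^\perp$. Choose linear isometries $O_j:V\to V_j$ fixing this range pointwise, and let $Y_j,f_j$ be as in (2.4) at $y_j$. For small $\zeta\in V$, apply (5.3) to $y+\delta=\sum\alpha_jY_j(O_j\zeta)$. We find
$$\sum_j\alpha_jf_j(O_j\zeta)+\tfrac12\alpha^2a(\zeta,\zeta)\le o(|\zeta|^2).$$
Averaging and using Lemma 2.2 gives $\alpha^2\operatorname{tr}a\le\alpha\lambda$. Hence $\operatorname{tr}a\le\lambda$. ∎

### 5.2. A rolling ball property

We now show that a ball of radius $r$ rolls freely in $K$. This is a version of Blaschke's rolling theorem. We include a proof because $K$ need not be smooth. Put
$$Z:=\{z\in\mathbb S^n:\langle z,p'\rangle\le-\sin r\text{ for all }p'\in K^\circ\},\qquad G(w):=\max_{z\in Z}\langle z,w\rangle.$$

**Lemma 5.2.** *For every normal pair, $z(p,y):=y\cos r-p\sin r$ belongs to $Z$. Moreover,*
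$$G\le-\sin r\ \text{ on }K^\circ,\qquad G=\sin(s-r)\ \text{ on }\mathcal R,\qquad G\ge\cos r\ \text{ on }K.\tag{5.4}$$

*Proof.* The first assertion amounts to
$$-\lambda\langle p',y\rangle\ge1-\langle p,p'\rangle\qquad\text{for all }p'\in K^\circ.\tag{5.5}$$

*Step 1: (5.5) holds if $|p-p'|$ is small, depending only on $r$.* Let $g:=\sigma\cos r-\sigma^\circ\sin r$. By (5.2) and Lemma 5.1,
$$D^2g|_V=\sin r\,(\lambda-a)(S+Ca)^{-1}\ge0$$
almost everywhere on $\mathcal R$. So $g$ is locally convex on the cone over $\mathcal R$.

For $p'$ near $p$, the segment from $p+y$ to $p'$ avoids $\mathcal K$, because $\langle\cdot,p\rangle>0$ on it. Let $w$ be its first point in $\mathcal K^\circ$. Since $\nabla g(p+y)=z:=z(p,y)$, convexity and homogeneity give
$$\langle z,w\rangle\le g(w)=-|w|\sin r.$$
The convex function $\Psi:=\langle z,\cdot\rangle+|\cdot|\sin r$ has derivative $-\cos r+O(|p-p'|)<0$ along the segment at the endpoint $p'$. It therefore decreases along the whole segment. Hence $\Psi(p')\le\Psi(w)\le0$, which is (5.5).

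*Step 2: (5.5) holds in general.* Let $k\ge0$ be the infimum of
$$\frac{-\langle p',y\rangle}{1-\langle p,p'\rangle}$$
over all normal pairs and all $p'\in K^\circ\setminus\{p\}$. Suppose that $k<1/\lambda$. By Step 1, the infimum is attained at some $(p,y,p')$. For each normal pair $(\tilde p,\tilde y)$, the ball
$$B(\tilde p,\tilde y):=\{w\in\mathbb S^n:-\langle w,\tilde y\rangle\ge k(1-\langle w,\tilde p\rangle)\}$$
has radius $\rho=\operatorname{arccot}k\le\pi/2$ and contains $K^\circ$. By (5.1), the intersection of these balls misses $\mathcal R$.

Join $p$ to $p'$ by a shortest arc $\gamma$ in $\partial B(p,y)$. Every ball of radius $\rho$ containing $p$ and $p'$ contains $\gamma$. Indeed, if $p,p'$ are diametrically opposite in $\partial B(p,y)$, then $\rho<\pi/2$ and there is only one such ball. Otherwise, denoting by $o$ the centre of $B(p,y)$, the points of $\gamma$ have the form
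$$\beta p+\beta'p'-(\beta+\beta'-1)\,o\cos\rho,\qquad\beta,\beta'\ge0,\quad\beta+\beta'\ge1.$$
Their product with the centre of any such ball is at least $\cos\rho$.

Thus $\gamma$ misses $\mathcal R$, and by connectedness $\gamma\subset K^\circ$. The quotient equals $k$ at the points of $\gamma$ close to $p$, which contradicts Step 1.

*Step 3: proof of (5.4).* The bound on $K^\circ$ is the definition of $Z$. For $\nu$ as in (5.1) and $z\in Z$ we have $\langle z,p\rangle\le-\sin r$, and hence $\langle z,y\rangle\le\cos r$. So $\langle z,\nu\rangle\le\sin(s-r)$, with equality for $z(p,y)$.

Finally let $\nu\in K$. If $\nu\in Z$, then $G(\nu)=1$. Otherwise $\max_{K^\circ}\langle\nu,\cdot\rangle=-\sin t$ with $0\le t<r$. If $p$ attains this maximum and $y:=(\nu+p\sin t)/\cos t$, then $(p,y)$ is a normal pair. It satisfies $\langle z(p,y),\nu\rangle=\cos(r-t)\ge\cos r$. ∎

### 5.3. The subsolution

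**Proposition 5.3.** *There is a $\lambda$-barrier $\Phi\ge0$ whose zero set is $K^\circ$.*

*Proof.* We shall use that, by (2.1), every fixed vector $z$ satisfies
$$L\langle z,\nu\rangle=m\langle z,\nu\rangle-\lambda\langle z,x\rangle.\tag{5.6}$$

Assume first $n\ge3$. Define $\Theta:\mathbb R\to[0,\infty)$ by
$$\Theta(t)=0\ \ (t\le-\sin r),\qquad\Theta(\sin(s-r))=e^{s/\lambda}\sin s\ \ (0\le s\le\tfrac\pi2),\qquad\Theta(t)=\frac{e^{\pi/(2\lambda)}}{\cos r}\,t\ \ (t\ge\cos r).$$
On the middle interval $\Theta'(\sin(s-r))=e^{s/\lambda}/\cos r$. So $\Theta$ is convex and non-decreasing, and $\Phi:=\Theta\circ G$ is convex. By (5.4), its zero set in $\mathbb S^n$ is $K^\circ$, and $\Phi=e^{s/\lambda}\sin s$ on $\mathcal R$.

Let $x$ be a point of a hypersurface with $H=\lambda$. Assume that $\nu=\nu(x)$ is not in the null set $\partial K$, and that $\Phi$ is twice differentiable at $\nu$. We claim that $\varphi:=\Phi\circ\nu$ satisfies
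$$L\varphi\ge(m-1)\,\sigma(\nu)^2\varphi\quad\text{at }x.\tag{5.7}$$
This proves the proposition, with $\omega=(m-1)\sigma^2\Phi$.

*Step 1: the case $\nu\notin\mathcal R$.* If $\nu\in K^\circ$, then $\varphi$ has a zero minimum at $x$, and (5.7) is clear.

If $\nu\in\operatorname{int}K$, let $z\in Z$ attain $G(\nu)$. Then $\langle z,\nu\rangle\ge\cos r$, and so
$$\lambda\langle z,x\rangle\le\lambda\sin r=\cos r\le\langle z,\nu\rangle.$$
A positive multiple of $\langle z,\nu(\cdot)\rangle$ touches $\varphi$ from below at $x$. Hence (5.6) gives $L\varphi\ge(m-1)\varphi$.

*Step 2: an identity for $\nu\in\mathcal R$.* Use the notation of (5.1) and Lemma 5.1. The unit vector $\hat y:=Cy-Sp$ is orthogonal to $\nu$. We have $y=S\nu+C\hat y$ and $V=\{\nu,\hat y\}^\perp$. For an orthonormal basis $(e_i)$ of $\{x,\nu\}^\perp$ put
$$c:=\langle x,\hat y\rangle,\qquad v_i:=\Pi Ae_i,\qquad Q:=\sum_i\langle Ae_i,\hat y\rangle^2.$$
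Then $|A|^2=\sum|v_i|^2+Q$, and by (5.6)
$$L(\sigma\circ\nu)=\sum_iR(v_i,v_i)+mS-\lambda Cc,\qquad|\nabla(\sigma\circ\nu)|^2=C^2Q.$$

Near $x$ we have $\varphi=\chi(\sigma\circ\nu)$, where $\chi(S)=Se^{(\arcsin S)/\lambda}$. With $W:=\lambda C+S$ and $q:=S^2/W$, differentiation gives
$$\frac{\chi}{\chi'}=\frac{\lambda CS}W=S-q,\qquad C^2\frac{\chi''}{\chi'}=\frac C\lambda+\frac1W.$$
Consequently
$$\frac{L\varphi}{\chi'}=\sum_i(R-q)(v_i,v_i)+\Big(\frac C\lambda+\frac{C^2}W\Big)Q-\lambda Cc+m\frac{\lambda CS}W.\tag{5.8}$$

*Step 3: the quadratic terms.* By Lemma 5.1, $R\ge1/W>q$. The function
$$t\mapsto\frac{S+Ct}{1-q(S+Ct)}$$
is convex and increasing on $[0,\lambda]$. Since $a\ge0$, $\operatorname{tr}a\le\lambda$ and $1-qS\ge\lambda C/W$, it follows that
$$\operatorname{tr}(R-q)^{-1}\le\frac W{C^2}+\frac{(m-1)S}{1-qS}\le T:=\frac W{C^2}\Big(1+\frac{(m-1)SC}\lambda\Big).\tag{5.9}$$

The spaces $\{x,\nu\}^\perp$ and $V$ are hyperplanes of $\nu^\perp$, with unit normals $x$ and $\hat y$. We may therefore choose $(e_i)$, and an orthonormal basis $(e_i')$ of $V$, so that $e_i=e_i'$ for $i\ge2$. Writing $b:=\langle Ae_1,e_1\rangle$, we get
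$$|\langle v_1,e_1'\rangle|=|cb|,\qquad\sum_{i\ge2}\langle v_i,e_i'\rangle=\lambda-b,\qquad Q\ge(1-c^2)b^2.$$
By Cauchy–Schwarz and (5.9),
$$T\sum_i(R-q)(v_i,v_i)\ge\big(|cb|+|\lambda-b|\big)^2.$$
The coefficient of $Q$ in (5.8) is at least $1/T$. Hence the first two terms of (5.8) add up to at least
$$\frac{b^2+(\lambda-b)^2+2|c|\,|b|\,|\lambda-b|}{T}\ge\frac{|c|\lambda^2}T.$$

*Step 4: conclusion.* Using $1/(1+t)\ge1-t$ in the definition of $T$, we have
$$\frac{\lambda^2}T-\lambda C\ge-\frac{\lambda CS}W\big(1+(m-1)C^2\big).$$
Since $|c|\le1$, (5.8) now yields
$$\frac{L\varphi}{\chi'}\ge|c|\Big(\frac{\lambda^2}T-\lambda C\Big)+m\frac{\lambda CS}W\ge(m-1)S^2\,\frac{\lambda CS}W.$$
This is (5.7).

*Step 5: the case $n=2$.* Here we take instead $\Phi:=(G+\sin r)_+$, whose zero set is again $K^\circ$. At a point where $\varphi>0$, let $z$ attain $G(\nu)$ and put $o:=x\cos r-\nu\sin r$. Then $\varphi=\langle z-o,\nu\rangle$ and $J=1+\lambda^2=1/\sin^2r$. So (5.6) gives
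$$L\varphi\ge\frac{1-\langle z,o\rangle}{\sin r}\ge\tfrac12|z-o|^2\ge\tfrac12\varphi^2.$$
The points where $\varphi=0$ are treated as in Step 1. ∎

## 6. Proof of the main results

*Proof of Theorem 1.1.* Let $E$ and $F$ be $\lambda$-minimizers. Let $\Phi$ be the barrier associated with $F$ by Proposition 5.3, or by Proposition 4.1 with $F_1=F_2=F$. In both cases (2.2) shows that, for $x\in\operatorname{reg}E$,
$$\Phi(\mathcal G(x))\le0\iff F\subset U_x.$$
On $\partial E\cap\partial\Omega$ this condition holds, because $F\subset\Omega\subset U_x$ there. Proposition 3.2 therefore gives
$$F\subset D:=\bigcap_{x\in\operatorname{reg}E}U_x.\tag{6.1}$$

Take first $F=E$. No regular point of $\partial E$ lies in $\operatorname{int}D$, so by density $\partial E\cap\operatorname{int}D=\emptyset$. Since $\operatorname{int}D$ is connected, $E=\operatorname{int}D$. Thus $E$ is admissible.

For general $F$, (6.1) now gives $F\subset E$. Exchanging the two sets, we conclude that $F=E$. ∎

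*Proof of Corollary 1.2.* For $\lambda<\lambda'$, compare $\Omega_\lambda$ with $\Omega_\lambda\cap\Omega_{\lambda'}$, and $\Omega_{\lambda'}$ with $\Omega_\lambda\cup\Omega_{\lambda'}$. Submodularity of the perimeter gives $(\lambda'-\lambda)|\Omega_\lambda\setminus\Omega_{\lambda'}|\le0$. So the family is increasing.

If $\lambda_j\to\lambda$, every $L^1$ limit point of $\Omega_{\lambda_j}$ solves (1.1) and contains $\Omega_{h(\Omega)}$. By Theorem 1.1 it equals $\Omega_\lambda$. Hence $\lambda\mapsto|\Omega_\lambda|$ is continuous. It tends to $|\Omega|$ as $\lambda\to\infty$, since $\lambda|\Omega\setminus\Omega_\lambda|\le P(\Omega)$.

Thus $v=|\Omega_\lambda|$ for some $\lambda\ge h(\Omega)$. Any subset of volume $v$ and perimeter at most $P(\Omega_\lambda)$ is a $\lambda$-minimizer, and so coincides with $\Omega_\lambda$. ∎

*Proof of Theorem 1.4.* The convex open sets $\Omega_\lambda$ increase and fill $\Omega$ in measure, so they cover it. Therefore $w:=(-H_\Omega-m)^{-1/2}$ is positive and bounded.

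Put $F_i:=\Omega_{\lambda_i}$, define $\lambda$ by (4.1), and let $E:=\Omega_\lambda$. On $\partial E\cap\partial\Omega$ we have $u_{F_i}\circ\mathcal G\le1$. Propositions 4.1 and 3.2 give
$$-\big\langle\tfrac12(y_1+y_2),\mathcal G(x)\big\rangle\le1\qquad\text{for all }y_i\in F_i,\ x\in\operatorname{reg}E.$$
The vector $\frac12(y_1+y_2)$ is the geodesic midpoint of $y_1,y_2$ multiplied by a factor at least $1$. So this midpoint lies in every $U_x$. The set of all such midpoints is open, and is therefore contained in $\Omega_\lambda$.

Letting $\lambda_i\downarrow-H_\Omega(y_i)$, we find that $w$ is midpoint concave. Being bounded, it is concave. Finally, $H_\Omega=-m-w^{-2}$ is concave too, and hence locally Lipschitz. ∎

## 7. Some open problems

**Open Problem 1** (Small volumes). Are the isoperimetric subsets of an admissible domain still admissible when $v<|\Omega_{h(\Omega)}|$? Our argument does not decide this, because (2.3) is then available only for functions of zero mean. For the Euclidean question see [StZi97].

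**Open Problem 2** (The best exponent). We do not know whether the exponent $-1/2$ in Theorem 1.4 can be replaced by the Euclidean exponent $-1$, nor what the corresponding statement on the sphere should be.

## Appendix A. An example

*Proof of Proposition 1.3.* Write $x=(x_0,x_1,x')\in\mathbb H^n$ in Fermi coordinates about a geodesic:
$$x_0=\cosh\rho\cosh t,\qquad x_1=\cosh\rho\sinh t,\qquad|x'|=\sinh\rho.$$
Both $t$ and $\rho$ are $1$-Lipschitz. Define $d$ by $\tanh d=k$, and put $b:=d+1$. The field $X:=\coth b\,\tanh\rho\;\partial_\rho$ has divergence $m\coth b$, and $|X|\le1$ on $\{\rho\le b\}$. Hence
$$P(E')\ge m\coth b\,|E'|\qquad\text{for bounded }E'\subset\{\rho\le b\}.\tag{A.1}$$
Since $P(B_R)/|B_R|\to m$ as $R\to\infty$, we can fix $R$ with $h_1:=P(B_R)/|B_R|<m\coth b$.

For a large $\ell$, consider the convex set
$$K:=\Big\{|x'|\le\frac{\tanh1}{\cosh(\ell+d)}\,x_0\Big\}\cap\{x_0\le\Lambda\}.$$
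The first constraint holds automatically for large $|t|$. We may therefore choose $\Lambda$ so that $K$ contains a ball of radius $R$. Let $\Omega:=\{\operatorname{dist}(\cdot,K)<d\}$. As an outer parallel set of a convex body, $\Omega$ is convex and $C^{1,1}$, with principal curvatures at least $\tanh d=k$. It is symmetric under $t\mapsto-t$, and
$$h(\Omega)\le h_1,\qquad\Omega\cap\{|t|\le\ell\}\subset\{\rho\le b\}.$$

Let $E$ be a Cheeger set of $\Omega$, and put $E':=E\cap\{|t|<\ell\}$. If $\Gamma$ is the area of the disc $\{t=0,\ \rho\le b\}$, then
$$P(E')+P(E\setminus E')\le P(E)+4\Gamma.$$
Using (A.1), $P(E\setminus E')\ge h(\Omega)|E\setminus E'|$ and $P(E)=h(\Omega)|E|$, we obtain
$$(m\coth b-h_1)\,|E'|\le4\Gamma.$$
So $|E'|$ is bounded independently of $\ell$.

Intersecting with a convex subset of $\mathbb H^n$ does not increase the perimeter. As in Lemma 2.1, it follows that $|E\cap B_1(x)|\ge c_0$ for all $x\in\overline E$, with $c_0$ independent of $\ell$. For large $\ell$, the set $\overline E$ must therefore miss two hyperplanes $\{t=\tau_\pm\}$ with $-\ell<\tau_-<0<\tau_+<\ell$.

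These hyperplanes split $E$ into three parts whose perimeters add up to $P(E)$. Each part of positive volume is then a Cheeger set. By (A.1) the middle part is null, so one of the outer parts is a Cheeger set. Its mirror image under $t\mapsto-t$ is a second one, disjoint from the first. ∎
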